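\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Codimension of weighted complete intersections]{On the
codimension of weighted \\ complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PPP}{{\mathbb P}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We derive the Chen--Chen--Chen bound on the codimension of a
quasismooth weighted complete intersection from a single elementary
inequality between degrees and weights. We also show that the bound
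holds for well formed weighted complete intersections with log
canonical singularities.
\end{abstract}

\maketitle

\section{\bf Introduction}

Many explicit examples in birational geometry are complete
intersections in weighted projective space. Their general theory goes
back to Mori \cite{Mori} and Dolgachev \cite{Dol}, and the threefolds
among them were tabulated by Reid \cite{Reid} and Iano-Fletcher
\cite{Fletcher}. Only small codimensions appear in the tables, which
suggested the following.

\begin{conj}[{\cite[18.19]{Fletcher}}]\label{conj}
A threefold weighted complete intersection has codimension at most $5$
if it is canonically embedded, and at most $3$ if it is an
anticanonically embedded $\bQ$-Fano threefold.
\end{conj}

J.-J. Chen, J. A. Chen and M. Chen settled the quasismooth case by a
theorem valid in every dimension. For
$X_{d_1,\dots,d_c}\subset\PPP(a_0,\dots,a_n)$, write
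$\alpha:=\sum_j d_j-\sum_i a_i$ for the \emph{amplitude}. The
conjecture concerns $\alpha=\pm1$.

\begin{thm}[{\cite[Theorem~1.3]{CCC}}]\label{cod}
If the weighted complete intersection
$X=X_{d_1,\dots,d_c}\subset\PPP(a_0,\dots,a_n)$ is quasismooth and is
not an intersection with a linear cone, then
$$
c\le\begin{cases}\dim X+\alpha+1 & \text{if }\alpha\ge0,\\
\dim X & \text{if }\alpha<0.\end{cases}
$$
\end{thm}

Our purpose is to give a simpler proof of this theorem. The paper
\cite{CCC} goes on to use it in a computer-assisted verification that
Iano-Fletcher's lists are complete; we do not redo that computation.

Here is the idea. Put $N=\dim X$ and list the weights and the degrees
in increasing order. The proof in \cite{CCC} combines two estimates:
\begin{itemize}
\item[(a)] $d_k>a_{N+k}$ for all $k$, quoted from
\cite[Lemma~18.14]{Fletcher};
\item[(b)] $d_k\ge a_{N+k-c}+a_{N+k}$ when $c>N$ and $k\ge c-N$,
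proved in \cite[Proposition~3.1(2)]{CCC} by expanding the equations
along a coordinate stratum and bounding the rank of the whole Jacobian
matrix.
\end{itemize}
We replace both by the inequality
$$
d_k\ge a_{k-1}+a_{N+k}\qquad(1\le k\le c).
$$
It implies (a) and (b) and needs no hypothesis on $c$. Its proof takes
a few lines and comes down to the fact that $k$ independent vectors do
not fit in a space of dimension $k-1$. The theorem is then the sum of
these $c$ inequalities. Nothing is used beyond Krull's height theorem
and the Jacobian criterion.

Testing quasismoothness on a coordinate stratum is the method of
\cite{Fletcher}. The strata we use are those of \cite{CCC}, and for
$c=N+1$ our inequality coincides with (b). The method also yields the
general monomial conditions of \cite[Proposition~2.3]{Chen} and
\cite[Proposition~3.1]{PST}, from which the inequality could be
extracted, and the related estimates for threefolds in
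\cite[Lemma~5.5]{Yu}. What we add is the observation that this one
inequality, proved directly, does all the work. For smooth Fano
varieties a sharper bound is proved in \cite{PS}, by means of the
nonvanishing theorem of \cite{PST}.

In \cite[Remark~3.4]{CCC} it is asked whether Conjecture~\ref{conj}
can be proved without assuming terminal quotient singularities. As a
supplement, we answer this by a separate argument.

\begin{thm}\label{lc}
Over $\CC$, Theorem~\ref{cod} remains true if ``quasismooth'' is
replaced by ``well formed, normal and log canonical''.
\end{thm}

Section~2 fixes the notation for weighted complete intersections
(w.c.i.). Section~3 contains the whole proof of Theorem~\ref{cod}, and
the case of equality for $\alpha>0$. Theorem~\ref{lc} is proved in
Section~4, on which nothing in Section~3 depends.

\section{\bf Background material}

\begin{setup}{\bf Notation and conventions.}
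Let $\mathbf K$ be an algebraically closed field. Grade
$S=\mathbf K[x_0,\dots,x_n]$ by $\deg x_i=a_i\ge1$, and put
$\PPP=\PPP(a_0,\dots,a_n)=\Proj S$. Let $f_1,\dots,f_c\in S$ be
homogeneous of positive degrees $d_1,\dots,d_c$, and suppose that they
define a subscheme $C_X\subset\bA^{n+1}$ of codimension $c\le n$. Then
$X=\Proj S/(f_1,\dots,f_c)$ is a \emph{weighted complete intersection}
of dimension $N=n-c$, with affine cone $C_X$. The $f_j$ need not be
general.
\end{setup}

\begin{setup}\label{qsmooth}{\bf Quasismoothness.}
One calls $X$ \emph{quasismooth} if $C_X\setminus\{0\}$ is smooth. By
the Jacobian criterion, this says that the differentials
$df_1(P),\dots,df_c(P)$ are linearly independent at every point
$P\ne0$ of $C_X$.
\end{setup}

\begin{setup}\label{weights}{\bf Weights and degrees.}
We number the variables and the equations so that
$$
a_0\le\dots\le a_n\quad\text{and}\quad d_1\le\dots\le d_c.
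$$
We assume throughout that $X$ is \emph{not an intersection with a
linear cone}, meaning that $d_j\ne a_i$ for all $i,j$. We use only the
following consequence: every monomial of every $f_j$ is a product of
at least two variables, not necessarily distinct.
\end{setup}

\section{\bf Part I: Quasismooth w.c.i.}

\begin{prop}\label{key}
If $X$ is quasismooth, then $d_k\ge a_{k-1}+a_{N+k}$ for
$k=1,\dots,c$.
\end{prop}

\begin{proof}
The $n$ equations
$$
x_0=\dots=x_{N+k-1}=0,\qquad f_{k+1}=\dots=f_c=0
$$
hold at the origin of $\bA^{n+1}$, so by Krull's theorem they have a
solution $P\ne0$. A monomial that is nonzero at $P$ involves only
variables of weight at least $a_{N+k}$.

If $f_j(P)\ne0$ for some $j\le k$, then $f_j$ contains such a
monomial, and \ref{weights} gives
$d_k\ge d_j\ge2a_{N+k}\ge a_{k-1}+a_{N+k}$.

Otherwise $P\in C_X$. The $k$ independent forms
$df_1(P),\dots,df_k(P)$ cannot all lie in the span of the $k-1$ forms
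$dx_i$ with $i<k-1$. Hence $(\partial f_j/\partial x_i)(P)\ne0$ for
some $j\le k$ and $i\ge k-1$. So $f_j$ contains a monomial $x_iM$ with
$M(P)\ne0$, and $M\ne1$ by \ref{weights}. Therefore
$d_k\ge d_j=a_i+\deg M\ge a_{k-1}+a_{N+k}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{cod}]
If $c\le N$ there is nothing to prove, so let $c\ge N+1$. Summing
Proposition~\ref{key} over $k$ and subtracting $a_0+\dots+a_n$, we get
\begin{equation}\label{sum}
\alpha\ \ge\ \sum_{i=0}^{c-1}a_i-\sum_{i=0}^{N}a_i
\ =\sum_{N<i<c}a_i\ \ge\ c-N-1.
\end{equation}
Thus $\alpha\ge0$ and $c\le N+\alpha+1$.
\end{proof}

A smooth intersection of $c$ quadrics in $\PPP^{N+c}$ has
$\alpha=c-N-1$, so the bound is attained for every $\alpha\ge-1$. For
$\alpha>0$ these are the only extremal examples.

\begin{cor}\label{equality}
If $X$ is quasismooth, $\alpha>0$ and $c=N+\alpha+1$, then all $a_i=1$
and all $d_j=2$.
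\end{cor}

\begin{proof}
Equality holds throughout \eqref{sum}, and $c-1>N$. So
$a_0=\dots=a_{c-1}=1$ and $d_k=1+a_{N+k}$ for all $k$. In particular
$d_1=2$ and $d_c=1+a_n$. Suppose that $a_n\ge2$. Then all $d_j<2a_n$,
so no $f_j$ contains a pure power of $x_n$, and $P=(0,\dots,0,1)$ lies
on $C_X$. But $f_1$ is a quadratic form in the variables of weight
$1$, so $df_1(P)=0$. This contradicts \ref{qsmooth}.
\end{proof}

\begin{rem}
For $N=3$ and $\alpha=1$ we obtain $X_{2,2,2,2,2}\subset\PPP^8$. This
is \cite[Corollary~7.3(2)]{CCC}, which is drawn there from the
computer classification.
\end{rem}

\section{\bf Part II: Log canonical w.c.i.}

In this section $\mathbf K=\CC$, and lc stands for log canonical.
Recall that $X$ is \emph{well formed} if any $n$ of the weights have
greatest common divisor $1$ and $X\cap\Sing\PPP$ has codimension at
least $2$ in $X$. We need two standard results.
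\begin{itemize}
\item[(F)] If $Y'\to Y$ is a finite surjective morphism of normal
varieties, \'etale in codimension one, and $Y$ is lc, then $Y'$ is lc
\cite[Proposition~5.20]{KM}.
\item[(I)] Let $Y$ be a normal variety, $T\subset Y$ a normal Cartier
divisor, and $B$ an effective Cartier divisor with no component in
common with $T$. If $(T,B|_T)$ is lc, then $(Y,T+B)$ is lc near $T$
(inversion of adjunction, \cite{Kawakita}).
\end{itemize}
The usual weighted blowup test now takes the place of the Jacobian
criterion.

\begin{lem}\label{test}
Let $X$ be well formed, normal and lc, and let $0\ne P\in C_X$. Let
$w_0,\dots,w_n$ be nonnegative integers such that $w_i=0$ whenever
$x_i(P)\ne0$. Denote by $w(f_j)$ the minimum of $\sum_ie_iw_i$ over
the monomials $\prod_i x_i^{e_i}$ of $f_j$. Then
$\sum_jw(f_j)\le\sum_iw_i$.
\end{lem}

\begin{proof}
Put $U_i=C_X\cap(x_i=1)$. The chart $X\cap(x_i\ne0)$ is the quotient
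of $U_i$ by the group of $a_i$th roots of unity. Since $X$ is well
formed, the action is free outside a subset of codimension at least
$2$. The complete intersection $U_i$ is therefore normal by Serre's
criterion, and lc by (F). The action map
$\CC^*\times U_i\to C_X\cap(x_i\ne0)$ is \'etale and surjective, so
$C_X\setminus\{0\}$ is normal and lc.

Put $D_j=(f_j=0)$ and $C_r=D_1\cap\dots\cap D_r$, so that
$C_0=\bA^{n+1}$ and $C_c=C_X$. We claim that, near $P$, each $C_r$ is
normal and $(C_r,\sum_{j>r}D_j|_{C_r})$ is lc. We have just seen this
for $r=c$. Assume it for some $r\ge1$. The complete intersection
$C_{r-1}$ is smooth at every smooth point of its Cartier divisor
$C_r$. So near $P$ it is regular in codimension one, and hence normal.
Now (I) gives the claim for $r-1$.

Thus $(\bA^{n+1},\sum_jD_j)$ is lc near $P$. The lemma is trivial if
all $w_i=0$, and otherwise we may assume that $\gcd(w_0,\dots,w_n)=1$.
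Then $w$ is the valuation of a divisor on the weighted blowup with
weights $w_i$. Its centre is the subspace $(x_i=0\text{ for }w_i>0)$,
which contains $P$. Its log discrepancy $\sum_iw_i-\sum_jw(f_j)$ is
therefore nonnegative.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{lc}]
For $0\le i\le n$ let $\Pi_i=(x_0=\dots=x_{i-1}=0)\subset\bA^{n+1}$.
Let $m$ be the largest index for which $C_X\cap\Pi_m$ contains a point
$P\ne0$. Put $a=a_m$, and write $t_+=\max\{t,0\}$.

The integers $w_i=(a-a_i)_+$ satisfy the hypothesis of
Lemma~\ref{test}. For a monomial $\prod_i x_i^{e_i}$ of $f_j$ we have
$\sum_ie_iw_i\ge a\sum_ie_i-d_j\ge2a-d_j$ by \ref{weights}. Hence
$w(f_j)\ge(2a-d_j)_+$, and
\begin{equation}\label{low}
\sum_j(2a-d_j)_+\le\sum_i(a-a_i)_+.
\end{equation}

For $i>m$ we have $C_X\cap\Pi_i=\{0\}$. By Krull's theorem at least
$\dim\Pi_i=n+1-i$ of the $f_j$ are not identically zero on $\Pi_i$,
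and each of these has degree at least $2a_i$. So $i>N$ and
$d_{i-N}\ge2a_i$, whence $d_{i-N}-2a\ge a_i-a$. Since $a_i\le a$ for
$i\le m$, it follows that
\begin{equation}\label{high}
\sum_j(d_j-2a)_+\ge\sum_i(a_i-a)_+.
\end{equation}

Subtracting \eqref{low} from \eqref{high} gives
$\sum_j(d_j-2a)\ge\sum_i(a_i-a)$, that is, $\alpha\ge(c-N-1)a$. If
$c\ge N+1$, then $\alpha\ge c-N-1\ge0$, as required.
\end{proof}

Taking $N=3$ and $\alpha=\pm1$, we obtain:

\begin{cor}
Conjecture~\ref{conj} holds for all well formed threefold weighted
complete intersections with canonical singularities that are not
intersections with a linear cone.
\end{cor}

\begin{rem}
Some restriction on the singularities is necessary. Take $c\ge7$
quadrics that cut out a smooth surface in $\PPP^{c+2}$. In
$\PPP(1,\dots,1,b)$, with $c+3$ weights equal to $1$, the same
equations define a normal well formed threefold of codimension $c$ and
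amplitude $c-3-b$. The choices $b=c-4$ and $b=c-2$ give $\alpha=1$ and
$\alpha=-1$.
\end{rem}

\end{document}
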